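\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}

\title{2-connected random nearest neighbor graphs\\ are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the \emph{$k$-nearest neighbor graph} of a point set $S$, two points are adjacent if one of them is among the $k$ points closest to the other. Suppose that $S$ is a Poisson process in a large cube and that $k$ is increased one unit at a time. Does the graph become Hamiltonian at the very step at which it becomes 2-connected? We prove that it does, with probability tending to 1, in every fixed dimension $d\geq 2$. This settles a problem left open by Balogh, Bollob\'as, Krivelevich, M\"uller and Walters, who showed that in the plane $\kappa$-connectivity suffices for a large constant $\kappa$.
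\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a finite set of points in $\RR^d$ whose pairwise Euclidean distances are distinct. Two of the simplest proximity graphs on $S$ are the \emph{disk graph}, in which two points are adjacent if their distance does not exceed a given radius, and the \emph{$k$-nearest neighbor graph}. In the latter, denoted by $G_k(S)$, every point is joined by an undirected edge to the $k$ other points closest to it (to all other points if $|S|\leq k$). Both graphs are standard models of wireless networks, and both have been studied extensively for random point sets (see, for example,~\cite{Penrose,XK}).

From now on, $S$ is a Poisson process of intensity 1 in a $d$-dimensional cube of volume $n$, and we write $G_k=G_k(S)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to 1 as $n\to\infty$. Logarithms are natural.

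Much of the work on $G_k$ concerns connectivity in the plane. Xue and Kumar~\cite{XK} showed that the number of neighbors needed is of order $\log n$. Balister \textit{et al.}~\cite{BBSW05} proved that w.h.p.\ $G_k$ is disconnected for $k\leq 0.3043\log n$ and connected for $k\geq 0.5139\log n$, and later that there is a critical constant between these two values~\cite{BBSW09}. Falgas-Ravry and Walters~\cite{FRW} showed that a further increase of $k$ by $O(\log\log n)$ yields $\kappa$-connectivity, for any fixed $\kappa$.

Every Hamiltonian graph is 2-connected, and for random disk graphs this condition turns out to be sufficient. D\'iaz \textit{et al.}~\cite{DMP} found the asymptotic value of the radius at which a Hamiltonian cycle appears. Answering a question of Penrose, Balogh \textit{et al.}~\cite{BBKMW} and M\"uller \textit{et al.}~\cite{MPW} then proved that w.h.p.\ it appears exactly when the graph becomes 2-connected.

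Since $G_k\subseteq G_{k+1}$, the same question makes sense for nearest neighbor graphs: Is the first 2-connected graph in the sequence $G_1,G_2,\ldots$ Hamiltonian? Balogh \textit{et al.}~\cite{BBKMW} proved, in the plane, that there is a large constant $\kappa$ such that w.h.p.\ the first $\kappa$-connected graph in the sequence is Hamiltonian, and they left open whether $\kappa$ can be taken to be 2. To our knowledge, their result has not been improved. We answer the question in every dimension $d\geq2$:

\begin{theorem}\label{thm:main}
Let $d\geq 2$ be fixed. With high probability, the following holds for all $k\geq 1$ simultaneously: $G_k$ is Hamiltonian if and only if it is 2-connected.
\end{theorem}

The two models differ in an important respect. In a random disk graph, the last obstacles to 2-connectivity are vertices of small degree~\cite{Penrose}. In $G_k$ all degrees are at least $k$, so the obstacles are whole clusters of points, and we have no description of their shape. Two clusters attached to the rest of the graph through the same two vertices would rule out a Hamiltonian cycle without violating 2-connectivity. The closest earlier result on this issue is due to Falgas-Ravry~\cite{FR}, who showed that in the plane, for $k$ not far below the connectivity threshold, the small components of $G_k$ are far from each other. We need a statement of this kind for clusters that are not components, but can be cut off by deleting a few vertices.

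Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. We adapt the argument by which Kaiser, Saumell and Van Cleemput~\cite{KSV} showed that 10-Gabriel graphs are Hamiltonian: one takes an extremal cycle, shows by exchanging edges that the predecessors of certain vertices are far apart, and bounds their number by packing balls around them. (The exchanges, in the form needed here, go back to Chv\'atal and Erd\H{o}s~\cite{CE}.) In our setting, this shows that two nearby clusters with few neighbors are the only possible obstacle. We then prove that such a pair is less likely, by a power of $n$, than a local configuration that disconnects the graph. Three further ideas come from earlier work. Cycles are routed through well-populated cells as in~\cite{BBKMW,DMP}, local configurations are described by the numbers of points in small tiles as in~\cite{BBSW09}, and the idea of filling an empty region that lies beyond an extreme point of two clusters is from~\cite{FR}. In Section~\ref{sec:remarks}, we extend the theorem to graphs with deleted vertices, and we show that it has no analogue for arbitrary point sets.

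\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Scaling does not change $G_k$, so we may assume that $S$ has intensity $\lambda=\log n$ in the cube $Q=[0,L]^d$, where $L^d=n/\lambda$. Constants may depend on $d$ and on previously chosen constants, but not on $n$ or $k$, and $n$ is always assumed to be large. We write $B(x,\rho)$ and $B^\circ(x,\rho)$ for the closed and the open ball with center $x$ and radius $\rho$. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ that have a neighbor in $X$.

We begin with three routine lemmas. If $A\subseteq Q$ has volume $v$ and $t>v$, the Chernoff bounds for the Poisson distribution give
\begin{equation}\label{eq:tails}
\PP\bigl(|S\cap A|\geq t\lambda\bigr)\leq n^{-t\log(t/(\mathrm{e}v))},
\qquad
\PP\bigl(|S\cap A|\leq v\lambda/2\bigr)\leq n^{-v/8}.
\end{equation}

\begin{lemma}\label{l:counts}
In the following statements, $c$ ranges over all points of $Q$.
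\begin{enumerate}
\item[(i)] For every $\rho>0$ there is $M$ such that w.h.p.\ every ball $B(c,\rho)$ contains at most $M\lambda$ points of $S$.
\item[(ii)] For every $t>0$ there is $R$ such that w.h.p.\ every ball $B(c,R)$ contains more than $t\lambda$ points of $S$.
\item[(iii)] For all $\varepsilon,R>0$ there is $\delta\in(0,R)$ such that w.h.p.\ every shell $\{z:\rho-\delta\leq\norm{z-c}\leq\rho\}$ with $0\leq\rho\leq R$ contains at most $\varepsilon\lambda$ points of $S$. In particular, so does every ball $B(c,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta\leq1$, choose $O(L^d)$ points of $Q$ such that every $c\in Q$ is within distance $\delta$ of a chosen point $c'$. For (i) and (ii), take $\delta=1$ and note that $B(c,\rho)\subseteq B(c',\rho+1)$ and $B(c,R)\supseteq B(c',R-1)$. At least a $2^{-d}$ fraction of the last ball lies in $Q$. A shell as in (iii) is contained in a shell of width $4\delta$ centered at $c'$, whose outer radius is a multiple of $\delta$ not exceeding $R+2\delta$. The volume of this larger shell tends to 0 with $\delta$.

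In each case we thus need to control only $O(n)$ fixed sets. By~\eqref{eq:tails}, each of them fails with probability at most $n^{-2}$ if $M$ is large, $R$ is large, or $\delta$ is small, respectively.
\end{proof}

\begin{lemma}\label{l:cliques}
Let $V_1,\ldots,V_p$, where $p\geq2$, be disjoint cliques of a graph $G$, each with at least $4d+2$ vertices, and let $V$ be their union. Let $\mathcal T$ be a tree on $\{1,\ldots,p\}$ of maximum degree at most $2d$ such that $V_i\cup V_j$ is a clique for every edge $ij$ of $\mathcal T$. Let $\mathcal P$ be a family of vertex-disjoint paths, each having two distinct ends in $V$ and no other vertex in $V$. If every $V_i$ contains at most two of these ends, then $G$ has a cycle containing $V$ and all paths of $\mathcal P$.
\end{lemma}

\begin{proof}
For each path of $\mathcal P$, with ends in $V_i$ and $V_j$, add to $\mathcal T$ a new edge $ij$ (a loop if $i=j$). Root $\mathcal T$ and process its other vertices from the leaves upwards, doubling the tree edge to the parent whenever the current vertex has odd degree. The sum of the degrees is even, so at the end the root has even degree too. The resulting multigraph has an Euler tour, and its degrees are at most $4d+2$.

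Assign distinct vertices of $V_i$ to the edge ends at $i$, using the actual ends of the paths for the new edges. The edges of the multigraph now correspond to vertex-disjoint edges and paths of $G$. Each passage of the tour through $i$ enters and leaves $V_i$ at two different vertices. For one such passage, we join them by a path through all unassigned vertices of $V_i$; for the others, we join them by an edge. This gives the required cycle.
\end{proof}

\begin{lemma}\label{l:range}
There are constants $0<a<b$ such that w.h.p.\ $G_{\lceil a\lambda\rceil}$ is disconnected and $G_{\lfloor b\lambda\rfloor}$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $a=\frac13(2d+5)^{-d}$, $h=a^{1/d}$ and $k=\lceil a\lambda\rceil$. Consider a cubical block in $Q$ made of $(2d+5)^d$ cubes of side $h$. Suppose that the central cube and each cube of the outermost layer contain exactly $k+1$ points, and that the other cubes are empty. Let $y\in S$ be in the central cube and $z\in S$ outside it. The segment $yz$ meets a cube of the outermost layer in some point $w$, and $\norm{w-y}\geq(d+1)h>h\sqrt d$. Hence all $k+1$ points of that cube are closer to $z$ than $y$ is, and all $k+1$ points of the central cube are closer to $y$ than $z$ is. So $y$ and $z$ are not adjacent, and $G_k$ is disconnected.

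A cube of side $h$ is empty with probability $n^{-a}$, and by Stirling's formula it contains exactly $k+1$ points with probability $n^{-o(1)}$. A block is therefore as described with probability at least $n^{-1/2}$. Since $Q$ contains $n^{1-o(1)}$ disjoint blocks, w.h.p.\ one of them is.

For the second statement, divide $Q$ into equal cubes of side between 16 and 32. By~\eqref{eq:tails}, w.h.p.\ each of them contains at least $8\lambda$ points. By Lemma~\ref{l:counts}(i), for large $b$ w.h.p.\ any two points at distance at most $64\sqrt d$ are adjacent in $G_{\lfloor b\lambda\rfloor}$. We apply Lemma~\ref{l:cliques} to a spanning tree of the grid of cubes, with $\mathcal P=\emptyset$.
\end{proof}

As the graphs $G_k$ are nested, it remains to consider the values of $k$ with
\begin{equation}\label{eq:range}
a\lambda\leq k\leq b\lambda.
\end{equation}
By Lemma~\ref{l:counts}, we can fix constants $0<r\leq1\leq R$ such that w.h.p.
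\begin{equation}\label{eq:rR}
|S\cap B(c,r)|\leq a\lambda\quad\text{and}\quad |S\cap B(c,R)|\geq b\lambda+1\qquad\text{for all }c\in Q.
\end{equation}
For $x\in S$, let $\rho(x)$ be the distance from $x$ to its $k$-th nearest neighbor. Two points $x,y$ are adjacent in $G_k$ if and only if $\norm{x-y}\leq\max\{\rho(x),\rho(y)\}$. Under~\eqref{eq:range} and~\eqref{eq:rR}, we have $r<\rho(x)\leq R$ for all $x\in S$. Thus points at distance at most $r$ are adjacent, and no edge is longer than $R$.

We now define the obstacle mentioned in the introduction. A \emph{$(D,m)$-double cut} of $G_k$ is a triple of pairwise disjoint sets $X,Y,Z\subseteq S$, with $X$ and $Y$ nonempty, such that
\[
\operatorname{diam}(X\cup Y)\leq D,\qquad |Z|\leq m,\qquad N(X)\cup N(Y)\subseteq Z.
\]

\begin{lemma}\label{l:exchange}
There are constants $D$ and $m_0$ such that w.h.p.\ the following holds for every $k$ satisfying~\eqref{eq:range}: if $G_k$ is 2-connected and not Hamiltonian, then it has a $(D,2m_0)$-double cut.
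\end{lemma}

\begin{proof}
We assume~\eqref{eq:rR}. Divide $Q$ into equal cubes, called \emph{cells}, of side $\ell$ between $r/(4\sqrt d)$ and $r/(2\sqrt d)$. Two cells are \emph{adjacent} if they share a facet. The points in two adjacent cells form a clique of $G_k$. A cell is \emph{poor} if it contains at most $\ell^d\lambda/2$ points. By~\eqref{eq:tails}, this has probability at most $n^{-\beta}$ for a constant $\beta>0$, independently for different cells. Fix an integer $U\geq\max\{2,2/\beta\}$. There are at most $n\lambda^{O(1)}$ sets of $U$ cells whose union has diameter at most $\lambda$. Hence w.h.p.\ none of these sets consists of poor cells only, and we assume this as well.

We first enclose the poor cells in well-separated boxes. Start with each poor cell as a box. As long as two boxes are at $L_\infty$-distance at most $3R$, replace them by the smallest axis-parallel box containing both. By induction, a box obtained by merging $j$ poor cells has sides of length at most $4Rj-3R$. We never reach $j\geq U$, because the first such box would have $j<2U$, and hence diameter less than $\lambda$. We call the final boxes \emph{islands}. They are unions of cells, their diameters are at most $D=4RU\sqrt d$, and their pairwise $L_\infty$-distances exceed $3R$. The remaining cells form the \emph{sea}. No cell of the sea is poor.

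The sea is connected under adjacency of cells. To see this, consider the cells of $Q$ that lie outside a given island and touch it. They belong to the sea, and they form the union of at most $2d$ slabs, at most two perpendicular to each axis. Each slab is connected. Since $L>D$, there is at least one slab for each axis, and slabs for different axes have a cell in common. As $d\geq2$, the union is connected. Consequently, any path of cells between two cells of the sea can be diverted around the islands that it meets.

Let
\[
m_0=\left\lfloor\left(1+\frac{2D+4R}{r}\right)^d\right\rfloor,
\]
and suppose that $G_k$ is 2-connected and not Hamiltonian. A \emph{pocket} is a nonempty set $H\subseteq S$ that lies in one island and satisfies $|N(H)|\leq m_0$. All degrees are at least $k$, so every pocket has at least $k+1-m_0$ points.

In each island $A$ that contains a pocket, we choose one pocket $H_A$. Since $A$ has a bounded number of cells, $H_A$ contains a clique $K_A$ with $m_0+1$ vertices. By Menger's theorem, there are two disjoint paths from $K_A$ to the set of points in the sea, meeting these two sets only at their ends. We join them by a path through all of $K_A$, and call the resulting path $P_A$. No edge is longer than $R$, so the inner vertices of $P_A$ lie in $A$ and its ends are within distance $R$ of $A$. It follows that the paths $P_A$ are disjoint and that no cell contains ends of two of them. Lemma~\ref{l:cliques}, applied to a spanning tree of the sea, gives a cycle containing all points of the sea and all the cliques $K_A$.

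Let $C$ be a longest cycle of $G_k$ with this property, and let $H$ be the vertex set of a component of $G_k-V(C)$. Since $H$ is connected and avoids the sea, it lies in a single island $A$. Let $N(H)=\{u_1,\ldots,u_q\}$. These vertices lie on $C$. We orient $C$ and denote the predecessor of $u_i$ by $s_i$.

No $s_i$ has a neighbor in $H$, since otherwise the edge $s_iu_i$ could be replaced by a path through $H$. In particular, the edges $s_iu_i$ are pairwise disjoint. Next, we claim that
\begin{equation}\label{eq:ss}
\norm{s_i-s_j}>r\qquad\text{for }1\leq i<j\leq q.
\end{equation}
If not, $s_is_j$ is an edge of $G_k$. Delete $s_iu_i$ and $s_ju_j$ from $C$, and insert $s_is_j$ together with a path from $u_i$ to $u_j$ through $H$. The result is a longer cycle containing all vertices of $C$, a contradiction.

Fix a point $o\in A$. Each $s_i$ is within distance $2R$ of $H$, so by~\eqref{eq:ss} the balls $B(s_i,r/2)$ form a packing inside $B(o,D+2R+r/2)$. Comparing volumes, we get $q\leq m_0$. Thus $H$ is a pocket, and so $H_A$ and $K_A$ are defined. We set
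\[
X=H_A\setminus(H\cup N(H)),\qquad Y=H\setminus N(H_A),\qquad Z=N(H)\cup N(H_A).
\]
These sets are pairwise disjoint, $X\cup Y\subseteq A$, and $|Z|\leq2m_0$. The clique $K_A$ lies on $C$, so it avoids $H$; as $|K_A|>|N(H)|$, the set $X$ is nonempty. The set $Y$ is nonempty because $|H|\geq k+1-m_0>m_0$. A vertex of $N(X)$ lies in $N(H_A)$ or in $H\cup N(H)$, and it cannot lie in $H$ because $X$ avoids $H\cup N(H)$. Finally, a vertex of $N(Y)$ lies in $N(H)$ or in $H\cap N(H_A)$. Hence $(X,Y,Z)$ is a $(D,2m_0)$-double cut.
\end{proof}

Our remaining task is to exclude double cuts. We first show that every double cut comes with an almost empty ball that is well separated from one of the sets $X,Y$.

\begin{lemma}\label{l:ball}
Let $D\geq3R$ be a constant and let $\eta=r^2/(48D)$. Assume~\eqref{eq:range} and~\eqref{eq:rR}, and let $(X,Y,Z)$ be a $(D,m)$-double cut of $G_k$. After possibly interchanging $X$ and $Y$, there are points $x\in X$, $g\in Q$ and $p\in S$ such that $t=\norm{g-x}$ is at most $3R$ and
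\begin{enumerate}
\item[(i)] $B^\circ(g,\eta)$ contains no point of $S\setminus Z$;
\item[(ii)] $B(p,\rho(p))\subseteq B(g,t+2\eta)$;
\item[(iii)] $\norm{g-y}\geq\max\{t,\rho(y)\}+4\eta$ for every $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L\geq D+6R$, there is a unit vector $u$ parallel to the first axis such that the translate of $X\cup Y$ by $3Ru$ lies in $Q$. Let $x$ be a point of $X\cup Y$ maximizing the inner product with $u$. By symmetry, we may assume that $x\in X$.

Consider the balls $B(x+\tau u,\eta)$ for $r/2\leq\tau\leq3R$. As $\eta<r/2$, none of them meets $X\cup Y$. The first of them is contained in $B(x,r)$, so any point of $S$ in it is a neighbor of $x$ and belongs to $Z$. Let $t$ be the least $\tau$ for which the ball contains a point of $S\setminus Z$, or $t=3R$ if there is no such $\tau$. Then $g=x+tu$ satisfies (i).

Suppose that $B(g,\eta)$ contains a point $p\in S\setminus Z$. Since $p\notin X\cup Z$, it is not adjacent to $x$. Hence $\rho(p)<\norm{p-x}\leq t+\eta$, which gives (ii). If there is no such point, then $t=3R$. In this case we use~\eqref{eq:rR} to choose $p\in S\cap B(g,R)$, and (ii) holds because $B(p,\rho(p))\subseteq B(g,2R)$.

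Finally, let $y\in Y$. It is not adjacent to $x$, so $r<\rho(y)<\norm{x-y}\leq D$. By the choice of $x$,
\[
\norm{g-y}^2\geq t^2+\norm{x-y}^2.
\]
For any $\xi,\zeta\in[r/2,D]$ we have
\[
\sqrt{\xi^2+\zeta^2}-\xi=\frac{\zeta^2}{\sqrt{\xi^2+\zeta^2}+\xi}\geq\frac{r^2/4}{3D}=4\eta.
\]
Therefore $\norm{g-y}\geq\max\{t,\norm{x-y}\}+4\eta$, and (iii) follows.
\end{proof}

In the next proof we modify a double cut in three ways. We delete $Z$, we compensate for this by slightly increasing the density of the remaining points, and we fill the ball $B^\circ(g,\eta)$ with a typical number of points. The first two changes disconnect the graph at a small cost in probability. The third keeps it disconnected and gains more than this cost.

\begin{lemma}\label{l:nocut}
Let $D$ be a constant and let $m=m(n)=o(\log n)$. With high probability, there is no $k$ satisfying~\eqref{eq:range} for which $G_k$ is connected and has a $(D,m)$-double cut.
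\end{lemma}

\begin{proof}
We may assume that $D\geq3R$. Let $\eta$ be as in Lemma~\ref{l:ball}, and let $\gamma<1$ be $2^{-d}$ times the volume of a ball of radius $\eta/2$. Let $M$ be given by Lemma~\ref{l:counts}(i) for the radius $7D$, and put
\[
\theta=\frac{\gamma}{8(M+1)},\qquad\varepsilon=\frac{a\theta}{8}.
\]
Let $\delta$ be given by Lemma~\ref{l:counts}(iii) for $\varepsilon$ and $R$, and put $\sigma=\min\{\delta/5,\eta/3\}$. Note that $5\sigma<r$. Let $\mathcal E$ be the event that~\eqref{eq:rR} and these two instances of Lemma~\ref{l:counts} hold. It does not depend on $k$, and it holds w.h.p.

Partition $Q$ into equal cubes, called \emph{tiles}, of diameter between $\sigma/2$ and $\sigma$. The \emph{window} of a tile with center $c$ is the set of all tiles that meet $B(c,6D)$. There are at most $n$ windows. Each has a bounded number of tiles and shares tiles with a bounded number of other windows. On $\mathcal E$, each contains at most $M\lambda$ points of $S$.

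A \emph{pattern} $\nu$ on a window $W$ prescribes the number of points in each tile of $W$, and $\pi(\nu)$ denotes the probability that $S$ has this pattern. We say that $\nu$ is \emph{$k$-disconnecting} if $G_k(S^*)$ is disconnected for every finite set $S^*\subseteq Q$ with distinct distances that has pattern $\nu$ on $W$. Let $q_k(W)$ be the probability that the pattern of $S$ on $W$ is $k$-disconnecting.

Fix $k$ satisfying~\eqref{eq:range}. We claim that if $\mathcal E$ holds and $G_k$ has a $(D,m)$-double cut, then there is a window $W$ on which the pattern $\nu$ of $S$ satisfies
\begin{equation}\label{eq:claim}
\pi(\nu)\leq n^{-2}+n^{-\gamma/2}q_k(W).
\end{equation}

To prove the claim, let $(X,Y,Z)$ be the double cut, take $x,g,p,t$ from Lemma~\ref{l:ball}, and let $W$ be the window of the tile containing $x$. It includes every tile that meets $B(x,5D)$. For $T\in W$, let $j_T=|T\cap(S\setminus Z)|$. We call the tiles contained in $B^\circ(g,\eta)$ \emph{vacant}. They satisfy $j_T=0$, and they cover $Q\cap B(g,\eta/2)$, so their total volume is at least $\gamma$. Let $\mu=\Theta(\lambda)$ be the expected number of points in a tile, and define a pattern $\nu^*$ on $W$ by
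\[
\nu^*(T)=
\begin{cases}
\lfloor\mu\rfloor&\text{if $T$ is vacant},\\
\lceil(1+\theta)j_T\rceil&\text{otherwise}.
\end{cases}
\]

We first show that $\nu^*$ is $k$-disconnecting. Let $S^*$ be any set with this pattern. The radii $\rho(v)$ below always refer to the original set $S$. For $v\in S$, we call $B(v,\rho(v)-4\sigma)$ the \emph{core} of $v$. We have:
\begin{equation}\label{eq:core}
\text{if $B(v,\rho(v))\subseteq B(x,5D)$, then the core of $v$ contains at least $k+1$ points of $S^*$.}
\end{equation}
Indeed, $B(v,\rho(v))$ contains $k+1$ points of $S$. At most $\varepsilon\lambda$ of them are within distance $5\sigma$ of its boundary, and at most $m\leq\varepsilon\lambda$ belong to $Z$. The others lie in tiles of $W$ that are contained in the core and are not vacant. The number of points of $S^*$ in these tiles is at least
\[
(1+\theta)(k-2\varepsilon\lambda)\geq k+\theta a\lambda-4\varepsilon\lambda=k+\theta a\lambda/2\geq k+1.
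\]

Let $Y^*$ consist of the points of $S^*$ that share a tile with a point of $Y$. This set is nonempty. So is $S^*\setminus Y^*$, because the tile of $x$ contains a point of $S^*$ and, as $\sigma<r$, no point of $Y$. Take $y^*\in Y^*$ and $z^*\in S^*\setminus Y^*$, let $y\in Y$ be in the tile of $y^*$, and write $\Delta=\norm{y^*-z^*}$. To show that $y^*$ and $z^*$ are not adjacent in $G_k(S^*)$, it suffices to find a core to which~\eqref{eq:core} applies in each of the balls $B^\circ(y^*,\Delta)$ and $B^\circ(z^*,\Delta)$. We distinguish three cases. In all of them, the balls $B(v,\rho(v))$ that we use lie within distance $D+4R+2\sigma\leq5D$ of $x$.

Suppose first that $\Delta\geq2R$. The core of $y$ lies in $B(y^*,R)$. Let $w\in Q$ be the point of the segment $y^*z^*$ at distance $2R$ from $y^*$, and choose $v\in S\cap B(w,R)$ by~\eqref{eq:rR}. The core of $v$ lies in $B^\circ(w,2R)\subseteq B^\circ(z^*,\Delta)$.

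Suppose next that $\Delta<2R$ and that the tile of $z^*$ is not vacant. This tile belongs to $W$, so it contains a point $z\in S\setminus Z$, and $z\notin Y$ because $z^*\notin Y^*$. Hence $y$ and $z$ are not adjacent in $G_k$, and
\[
\Delta\geq\norm{y-z}-2\sigma>\max\{\rho(y),\rho(z)\}-2\sigma.
\]
The cores of $y$ and $z$ lie in $B(y^*,\rho(y)-3\sigma)$ and $B(z^*,\rho(z)-3\sigma)$, respectively, so they are as required.

Finally, suppose that the tile of $z^*$ is vacant. Then $\norm{z^*-g}<\eta$, and Lemma~\ref{l:ball}(iii) gives
\[
\Delta\geq\norm{g-y}-\eta-\sigma\geq\max\{t,\rho(y)\}+3\eta-\sigma.
\]
Again the core of $y$ lies in $B(y^*,\rho(y)-3\sigma)$. By Lemma~\ref{l:ball}(ii), the core of $p$ lies in $B(g,t+2\eta-4\sigma)\subseteq B(z^*,t+3\eta-4\sigma)$. Both radii are less than $\Delta$. Thus no edge of $G_k(S^*)$ leaves $Y^*$, and $\nu^*$ is $k$-disconnecting.

We now compare $\pi(\nu^*)$ with $\pi(\nu)$. For real $j\geq0$, let $f(j)=j\log(j/\mu)-j+\mu$, with $f(0)=\mu$. By Stirling's formula, a tile contains exactly $j$ points with probability $\exp(-f(j)+O(\log\lambda))$, uniformly for integers $j=O(\lambda)$. Moreover, $f(j)/\mu$ is a continuous function of $j/\mu$. So, in this range, changing $j$ by $o(\lambda)$ changes $f(j)$ by $o(\lambda)$. We also have $f(\mu)=0$ and
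\[
f((1+\theta)j)=(1+\theta)f(j)+j(1+\theta)\log(1+\theta)-\theta\mu\leq(1+\theta)f(j)+2\theta j.
\]
Let $\Phi$ be the sum of $f(j_T)$ over the tiles of $W$ that are not vacant. Since $W$ has a bounded number of tiles, $|Z|=o(\lambda)$ and $\sum_Tj_T\leq M\lambda$, we obtain
\begin{align*}
-\log\pi(\nu)&\geq\Phi+\gamma\lambda-o(\lambda),\\
-\log\pi(\nu^*)&\leq(1+\theta)\Phi+2\theta M\lambda+o(\lambda),
\end{align*}
where the error terms are uniform in $k$, $S$ and the double cut. If $\pi(\nu)\leq n^{-2}$, then~\eqref{eq:claim} holds. Otherwise, the first inequality gives $\Phi\leq2\lambda$, and therefore
\[
\log\frac{\pi(\nu^*)}{\pi(\nu)}\geq\gamma\lambda-2\theta(M+1)\lambda-o(\lambda)=\frac34\gamma\lambda-o(\lambda)\geq\frac12\gamma\lambda.
\]
As $q_k(W)\geq\pi(\nu^*)$, this proves the claim.

It remains to sum over the windows. Let $q_k=\sum_Wq_k(W)$; this number is not random. Suppose that $q_k\leq n^{\gamma/4}$. Each window has only $\lambda^{O(1)}$ patterns with at most $M\lambda$ points. Adding up the probabilities of those that satisfy~\eqref{eq:claim}, we get
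\[
\PP\bigl(\text{$\mathcal E$ holds and $G_k$ has a $(D,m)$-double cut}\bigr)\leq\lambda^{O(1)}\bigl(n^{-1}+n^{-\gamma/4}\bigr).
\]
Suppose instead that $q_k>n^{\gamma/4}$. The windows can be split into a bounded number of families, each consisting of pairwise disjoint windows. In one of these families, the sum of the numbers $q_k(W)$ is $\Omega(n^{\gamma/4})$. The patterns of $S$ on disjoint windows are independent, so
\[
\PP(\text{$G_k$ is connected})\leq\exp\bigl(-\Omega(n^{\gamma/4})\bigr).
\]
In either case, the probability that $\mathcal E$ holds and that $G_k$ is connected and has a $(D,m)$-double cut is at most $n^{-\gamma/5}$. A union bound over the $O(\log n)$ values of $k$ proves the lemma.
\end{proof}

We apply Lemma~\ref{l:nocut} with $m=2m_0$, where $D$ and $m_0$ are the constants of Lemma~\ref{l:exchange}. The two lemmas show that w.h.p.\ every 2-connected graph $G_k$ with $a\lambda\leq k\leq b\lambda$ is Hamiltonian. By Lemma~\ref{l:range}, w.h.p.\ $G_k$ is disconnected for all smaller $k$ and Hamiltonian for all larger $k$. Since Hamiltonian graphs are 2-connected, Theorem~\ref{thm:main} follows.

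\section{Concluding remarks}
\label{sec:remarks}

We close with an extension of Theorem~\ref{thm:main}, some limitations of the method, and an example showing that randomness is needed.

Lemma~\ref{l:nocut} allows the set $Z$ to have unbounded size, which we have not used so far. This makes the theorem stable under the deletion of vertices, even if they are chosen with full knowledge of $S$.

\begin{proposition}\label{p:delete}
Let $d\geq2$ be fixed and let $s=s(n)=o(\log n)$. With high probability, for every $k$ and every $F\subseteq S$ with $|F|\leq s$, the graph $G_k-F$ is Hamiltonian if and only if it is 2-connected.
\end{proposition}

\begin{proof}
The conclusions of Lemma~\ref{l:range} survive the deletion of $F$. Indeed, every component of $G_{\lceil a\lambda\rceil}$ has more than $s$ vertices, and each cube used for $G_{\lfloor b\lambda\rfloor}$ keeps at least $4d+2$ points.

Now let $k$ satisfy~\eqref{eq:range}, and suppose that $G_k-F$ is 2-connected and not Hamiltonian. Since $k>s$, every vertex of $F$ has a neighbor outside $F$, so $G_k$ is connected. We repeat the proof of Lemma~\ref{l:exchange} in $G_k-F$, with the same islands. Each cell of the sea keeps at least $4d+2$ points, and each pocket has at least $k+1-m_0-s\geq a\lambda/2$ points, so the argument is unchanged. It yields a triple $(X,Y,Z)$ such that $(X,Y,Z\cup F)$ is a $(D,2m_0+s)$-double cut of $G_k$. By Lemma~\ref{l:nocut}, w.h.p.\ this does not happen.
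\end{proof}

In particular, w.h.p.\ the first $(s+2)$-connected graph $G_k$ is also the first one that remains Hamiltonian after the deletion of any set of at most $s$ vertices.

Our proof compares the probabilities of two kinds of obstacles without computing either of them, so it gives no new bound on the value of $k$ at which $G_k$ becomes 2-connected. It relies on the Euclidean norm in Lemma~\ref{l:ball}. It also uses the fact that an edge is present as soon as one of its ends selects the other, and we do not know whether the corresponding statements hold for mutual or directed nearest neighbor graphs.

Finally, for arbitrary point sets no fixed connectivity guarantees a Hamiltonian cycle:

\begin{proposition}
For every $\kappa\geq2$ and every $k\geq\kappa^2+2\kappa$, there is a finite set $P\subseteq\RR^2$ such that $G_k(P)$ is $\kappa$-connected and not Hamiltonian.
\end{proposition}

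\begin{proof}
Take $\kappa+1$ distinct rays from the origin and a sufficiently small $\varepsilon>0$. On each ray, place a cluster of $k+1$ points at distances $1,1+\varepsilon,\ldots,1+k\varepsilon$ from the origin. Add $\kappa$ central points within distance $\varepsilon/10$ of the origin, and perturb the set slightly so that all distances are distinct.

The $k$ nearest neighbors of a point in a cluster are the other points of that cluster. Hence the clusters are cliques, and deleting the $\kappa$ central points leaves $\kappa+1$ components. So $G_k(P)$ is not Hamiltonian. On the other hand, since $k\geq(\kappa-1)+\kappa(\kappa+1)$, each central point is adjacent to the other central points and to the first $\kappa$ points of every cluster. The graph therefore stays connected after the deletion of fewer than $\kappa$ vertices.
\end{proof}

\end{document}
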